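\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=15.2cm,textheight=23.2cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\EE}[1]{\mathbb E^{\mathcal F_{#1}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\TT}{\mathbb T}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[The Quantitative Mokobodzki Estimate]{A Correction and an Elementary Proof of the Quantitative Mokobodzki Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 60G07; Secondary 60G40, 60H10}

\keywords{Mokobodzki condition; semimartingale; mean variation; Dynkin game}

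\begin{abstract}
Klimsiak and Rzymowski have stated a bound for the least $\underline H^p$-norm
of a semimartingale between two c\`adl\`ag barriers in terms of their mean
co-variation. We show that the bound is false as stated, for every $p\ge1$, and
that it holds after a correction at the terminal time. The corrected estimate is
two-sided, applies to all barriers and all filtrations, and coincides with the
original one when the barriers meet at the terminal time. The proof consists of
a backward induction on dyadic grids and a monotone limit.
\end{abstract}

\maketitle

\section{Introduction}

Two barriers $L\le U$ on $[0,T]$ satisfy the Mokobodzki condition if a
sufficiently integrable semimartingale can be placed between them. This is the
classical hypothesis for Dynkin games and doubly reflected backward stochastic
differential equations (BSDEs), and one would like to read it off from the
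barriers themselves.

For $p\ge1$ and a semimartingale with canonical decomposition $X=X_0+A+M$, put
\[
\|X\|_{\underline H^p}:=\|X\|_{(p)}+\big(\E|A|_T^p\big)^{1/p},
\qquad
m_p(L,U):=\inf_{L\le X\le U}\|X\|_{\underline H^p},
\]
where $\|\cdot\|_{(p)}$ is the $\mathcal S^p$-norm if $p>1$ and the class (D)
norm if $p=1$. For a partition $\pi=\{0=\tau_0\le\dots\le\tau_k=T\}$ by stopping
times, let
\[
V^\pi(L,U):=\sum_{i=0}^{k-1}\big[\EE{\tau_i}(L_{\tau_{i+1}}-U_{\tau_i})\big]^+ .
\]
The mean co-variation of Klimsiak and Rzymowski \cite{KR} is
\[
Var_p(L,U):=\sup_\pi\E\big(V^\pi(L,U)+V^\pi(-U,-L)\big)^p,
\]
and their main result \cite[Theorem 4.1]{KR} asserts that, for all adapted
c\`adl\`ag $L\le U$,
\begin{equation}\label{eq.KR}
m_p(L,U)\le c_p\big(\|L^+\|_{(p)}+\|U^-\|_{(p)}+[Var_p(L,U)]^{1/p}\big).
\end{equation}

\emph{In this generality \eqref{eq.KR} is false, so we cannot prove it as
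stated.} Proposition \ref{prop.counter} gives continuous barriers in a Brownian
filtration for which the bracket on the right is at most $2$, while the
left-hand side is arbitrarily large, or infinite.

The obstruction lies only at time $T$, and we prove the estimate for all barriers
once it is removed. Let $\xi:=L_T^+-U_T^-$ be the point of $[L_T,U_T]$ nearest to
zero, and set
\begin{equation}\label{eq.hat}
\hat L:=L\one_{[0,T)}+\xi\one_{\{T\}},\qquad
\hat U:=U\one_{[0,T)}+\xi\one_{\{T\}}.
\end{equation}
Theorems \ref{th.main} and \ref{th.lower} show that, for every $p\ge1$,
\begin{equation}\label{eq.equiv}
m_p(L,U)\asymp_p\|L^+\|_{(p)}+\|U^-\|_{(p)}+[Var_p(\hat L,\hat U)]^{1/p},
\end{equation}
with explicit constants. They also show that \eqref{eq.KR}, with the original
functional, becomes true when one adds to its right-hand side a multiple of
\begin{equation}\label{eq.d}
d_p:=\|\xi-L_T\|_{L^p}\wedge\|U_T-\xi\|_{L^p}
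\le\|L_T^-\|_{L^p}\wedge\|U_T^+\|_{L^p}.
\end{equation}
We note two consequences. First, \eqref{eq.KR} holds exactly as stated if
$L_T=U_T$, if $L_T\ge0$, or if $U_T\le0$. This includes the Rao-type
characterization of $\underline H^p$ obtained for $L=U$. Second, suppose that
$\|L^+\|_{(p)}+\|U^-\|_{(p)}<\infty$ and that at least one of $L_T,U_T$ is in
$L^p$. Then the $\underline H^p$-Mokobodzki condition is equivalent to
$Var_p(L,U)<\infty$.

Estimates of this type originate with Pham and Zhang \cite{PZ}, who treated $p=2$
in a Brownian filtration. The idea of making both barriers equal to the terminal
value at $T$ comes from the correction \cite{PZc} to that paper, where it repairs
a sign error in the proof. That note gives no counterexample; ours shows that a
change in the statement is necessary. The arguments of \cite{PZ,KR} run through
reflected BSDEs. The one in \cite{KR} also uses It\^o's formula, the
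Burkholder--Davis--Gundy inequality, penalization, a separation of the barriers
and a lower-semicontinuity theorem for semimartingales.

Our proof needs none of these tools. On each dyadic grid we write down the
smallest pair of nonnegative supermartingales whose difference lies between the
barriers. We bound this pair using a single partition, and let the grid be
refined. The pairs increase, so the limit requires no compactness argument.
Several ingredients are borrowed. The minimal pair goes back to Bismut
\cite{Bismut}; see \cite{KQR} for a general treatment and \cite{Martyr} for its
link with optimal switching. The difference of the pair obeys the recursion for
discrete Dynkin games \cite{Neveu}, and monotonicity under refinement is the
device behind Rao's decomposition \cite{Rao}. Alternating stopping times are used
in \cite{PZ,KR}, and K\"uhn and Molitor \cite{KM} observed that the drift of a
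Dynkin value can be earned by trading between the barriers. What we add is the
pointwise bound of Lemma \ref{lem.key}, which serves all $p\ge1$ at once, and the
counterexample.

\section{Setting and notation}

We work on a filtered probability space $(\Omega,\mathcal F,\mathbb F,\mathbb P)$
under the usual conditions, with horizon $T>0$. Stopping times take values in
$[0,T]$, and $L\le U$ are adapted c\`adl\`ag processes. For an adapted c\`adl\`ag
process $X$,
\[
\|X\|_{(p)}:=\big\|\sup_{t\le T}|X_t|\big\|_{L^p}\quad(p>1),\qquad
\|X\|_{(1)}:=\sup_\tau\E|X_\tau|,
\]
with $\|X\|_{(1)}:=\infty$ if $X$ is not of class (D). In a canonical
decomposition $X=X_0+A+M$, the process $A$ is predictable with total variation
$|A|_T<\infty$, $M$ is a local martingale, and $A_0=M_0=0$. We write
$X\in\underline H^p$ if $\|X\|_{\underline H^p}<\infty$. In that case $M$ is of
class (D), hence a martingale.

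If $\|L^+\|_{(p)}+\|U^-\|_{(p)}=\infty$, both sides of \eqref{eq.equiv} are
infinite. Otherwise the conditional expectations in $V^\pi$ are well defined with
values in $[-\infty,\infty)$. Since $\xi^+=L_T^+$ and $\xi^-=U_T^-$, the barriers
\eqref{eq.hat} satisfy
\begin{equation}\label{eq.hatprop}
L\le\hat L\le\hat U\le U,\qquad \hat L^+=L^+,\qquad\hat U^-=U^- .
\end{equation}
In particular, $Var_p(L,U)\le Var_p(\hat L,\hat U)$.

Let $\TT_n:=\{kT2^{-n}:0\le k\le2^n\}$ and $\TT:=\bigcup_n\TT_n$. Besides
optional sampling and Doob's inequality, we use four textbook facts; see
\cite[Chapters VI, VII and Appendix I]{DM}.

\begin{enumerate}
\item[(F1)] \emph{Regularization.} If $(\tilde Z_t)_{t\in\TT}$ is a nonnegative
supermartingale, then its right limits along $\TT$, together with
$Z_T:=\tilde Z_T$, form a c\`adl\`ag supermartingale $Z$ on $[0,T]$ with
$\E Z_0\le\E\tilde Z_0$.

\item[(F2)] \emph{Doob--Meyer decomposition and Garsia--Neveu inequality.} A
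nonnegative c\`adl\`ag supermartingale has a unique canonical decomposition
$Z=Z_0-K+M$. The process $K$ is increasing, $\E K_T\le\E Z_0$, and
$\|K_T\|_{L^p}\le p\|Z\|_{(p)}$ for $p>1$.

\item[(F3)] \emph{Snell envelope.} A nonnegative adapted c\`adl\`ag process $h$
of class (D) is dominated by a c\`adl\`ag supermartingale $S$ of class (D) with
$\E S_0=\sup_\tau\E h_\tau$.

\item[(F4)] \emph{Dual Doob inequality.} For stopping times
$\tau_0\le\dots\le\tau_k$, nonnegative random variables $a_i$ and $p\ge1$, one has
$\|\sum_i\EE{\tau_i}a_i\|_{L^p}\le p\|\sum_ia_i\|_{L^p}$.
\end{enumerate}

\section{Preliminary estimates}\label{sec.prelim}

In this section we assume that $L_T=U_T=\xi$ and that $L^++U^-\le S$ for some
c\`adl\`ag supermartingale $S$. For $t\in\TT_n$ with $t<T$, and a process $Z$
indexed by $\TT_n$, write $t':=t+T2^{-n}$ and $\bar Z_t:=\EE{t}Z_{t'}$. Define
$P=P^n$ and $Q=Q^n$ on $\TT_n$ by backward induction:
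\begin{equation}\label{eq.rec}
P_T:=\xi^+,\quad Q_T:=\xi^-,\qquad
P_t:=\bar P_t\vee(\bar Q_t+L_t),\quad
Q_t:=\bar Q_t\vee(\bar P_t-U_t).
\end{equation}
As $L_t^+$ and $U_t^-$ are integrable, $P$ and $Q$ are nonnegative integrable
supermartingales. Their difference $Y=Y^n:=P-Q$ satisfies
\begin{equation}\label{eq.drift}
P_t-\bar P_t=(L_t-\bar Y_t)^+,\qquad
Q_t-\bar Q_t=(\bar Y_t-U_t)^+,\qquad
Y_t=L_t\vee(\bar Y_t\wedge U_t).
\end{equation}

\begin{lemma}\label{lem.mon}
On $\TT_n$ we have
\begin{enumerate}[\rm(i)]
\item $L\le Y^n\le U$ and $|Y^n|\le S$;
\item $P^n\le P^{n+1}$ and $Q^n\le Q^{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims hold at $T$, and we argue backwards. The last formula in
\eqref{eq.drift} gives $L_t\le Y_t\le U_t$ and
$|Y_t|\le(L_t^++U_t^-)\vee|\bar Y_t|\le S_t\vee\EE{t}S_{t'}=S_t$. This proves (i).

If (ii) holds at the successor $t'$ of $t$ in $\TT_n$, then the supermartingale
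property of $P^{n+1}$ and $Q^{n+1}$, followed by (i), yields
\[
P^n_t\le P^{n+1}_t\vee(Q^{n+1}_t+L_t)=P^{n+1}_t,\qquad
Q^n_t\le Q^{n+1}_t\vee(P^{n+1}_t-U_t)=Q^{n+1}_t. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem.key}
For each $n$ there is a partition $\pi_n$ by stopping times such that
\[
P^n_t+Q^n_t\le2\,\EE{t}V^{\pi_n}(L,U)+7S_t,\qquad t\in\TT_n.
\]
\end{lemma}

\begin{proof}
Let $\tau_0:=0$ and, with $t$ ranging over $\TT_n\setminus\{T\}$ and
$\min\emptyset:=T$,
\[
\sigma_i:=\min\{t\ge\tau_{i-1}:\bar Y_t>U_t\},\qquad
\tau_i:=\min\{t\ge\sigma_i:\bar Y_t<L_t\},\qquad i\ge1.
\]
The two conditions exclude each other, so $\sigma_i<\tau_i$ unless $\sigma_i=T$.
Hence $\tau_{2^n}=T$, and we take
$\pi_n:=\{\tau_0\le\sigma_1\le\tau_1\le\dots\le\tau_{2^n}\}$. By \eqref{eq.drift},
and because $L_T=Y_T=U_T$,
\begin{equation}\label{eq.touch}
Y_{\sigma_i}=U_{\sigma_i},\qquad Y_{\tau_i}=L_{\tau_i}.
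\end{equation}

Consider the process
$J_t:=Q_t+\sum_i(Y_{\tau_i\wedge t}-Y_{\sigma_i\wedge t})$. On
$\{\tau_{i-1}\le t<\sigma_i\}$ its next increment is that of $Q$, and
$Q_t=\bar Q_t$ there by \eqref{eq.drift}. On $\{\sigma_i\le t<\tau_i\}$ its next
increment is that of $Q+Y=P$, and $P_t=\bar P_t$ there. So $J$ is a martingale,
and the identity $J_t=\EE{t}J_T$ reads
\begin{equation}\label{eq.rep}
Q_t=\EE{t}\xi^-+\sum_i\EE{t}\big(Y_{\tau_i\vee t}-Y_{\sigma_i\vee t}\big).
\end{equation}
We bound the $i$-th term of the sum on three $\mathcal F_t$-measurable events
covering $\Omega$.
\begin{itemize}
\item On $\{t\le\sigma_i\}$ it is at most
$\EE{t}\big[\EE{\sigma_i}(L_{\tau_i}-U_{\sigma_i})\big]^+$, by \eqref{eq.touch}
and the tower property.
\item On $\{\sigma_i<t<\tau_i\}$ it is at most
$\EE{t}S_{\tau_i\vee t}+S_t\le2S_t$. These events are disjoint for different $i$.
\item On $\{\tau_i\le t\}$ it vanishes.
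\end{itemize}
Since also $\EE{t}\xi^-\le\EE{t}S_T\le S_t$, we obtain
$Q_t\le\EE{t}V^{\pi_n}(L,U)+3S_t$. Finally, $P+Q=2Q+Y\le2Q+S$.
\end{proof}

\section{The quantitative Mokobodzki estimate}

\begin{theorem}\label{th.main}
Let $c_1:=8$ and $c_p:=8p^2/(p-1)$ for $p>1$. For every $p\ge1$ and all adapted
c\`adl\`ag processes $L\le U$,
\begin{equation}\label{eq.main1}
m_p(L,U)\le c_p\big(\|L^+\|_{(p)}+\|U^-\|_{(p)}+[Var_p(\hat L,\hat U)]^{1/p}\big).
\end{equation}
Moreover, with $d_p$ given by \eqref{eq.d},
\begin{equation}\label{eq.main2}
m_p(L,U)\le c_p\big(\|L^+\|_{(p)}+\|U^-\|_{(p)}+[Var_p(L,U)]^{1/p}+p\,d_p\big).
\end{equation}
\end{theorem}

\begin{proof}
Put $h:=L^++U^-$ and assume, as we may, that $\|h\|_{(p)}<\infty$. Let
$v:=\sup_\pi\|V^\pi(\hat L,\hat U)\|_{L^p}$. In Steps 1 and 2 we prove
\begin{equation}\label{eq.goal}
m_p(L,U)\le c_p\big(\|h\|_{(p)}+v\big),
\end{equation}
which implies \eqref{eq.main1}. For this we may suppose that $v<\infty$.

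{\bf Step 1.} We construct the semimartingale. If $p=1$, let $S$ be the Snell
envelope of $h$ from (F3), so that $\|S\|_{(1)}=\E S_0=\|h\|_{(1)}$. If $p>1$, let
$S_t:=\EE{t}\sup_{r\le T}h_r$, so that $\|S\|_{(p)}\le q\|h\|_{(p)}$ with
$q:=p/(p-1)$. By \eqref{eq.hatprop}, Section \ref{sec.prelim} applies to
$\hat L,\hat U$ and $S$. Lemma \ref{lem.key} and Doob's inequality give
\begin{align}
\E(P^n_0+Q^n_0)&\le2v+7\|h\|_{(p)}, &&p\ge1,\label{eq.b1}\\
\big\|\max_{t\in\TT_n}(P^n_t+Q^n_t)\big\|_{L^p}&\le q\big(2v+7\|h\|_{(p)}\big),
&&p>1.\label{eq.bp}
\end{align}
By Lemma \ref{lem.mon}(ii), \eqref{eq.b1} and monotone convergence, $P^n$ and
$Q^n$ increase to nonnegative integrable supermartingales indexed by $\TT$. Let
$P$ and $Q$ now denote their regularizations (F1), and put $X:=P-Q$. Lemma
\ref{lem.mon}(i) and the right-continuity of $\hat L,\hat U,S$ yield
\[
L\le\hat L\le X\le\hat U\le U,\qquad |X|\le S.
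\]

{\bf Step 2.} We estimate its norm. Let $K^P$ and $K^Q$ be the increasing
processes associated with $P$ and $Q$ by (F2). The predictable part of $X$ is
$A=K^Q-K^P$. Hence $|A|_T\le K_T$, where $K:=K^P+K^Q$ is the increasing process
associated with $Z:=P+Q$. If $p=1$, then $X$ is of class (D), and (F2) and
\eqref{eq.b1} give
\[
\|X\|_{\underline H^1}\le\|S\|_{(1)}+\E Z_0\le8\|h\|_{(1)}+2v.
\]
If $p>1$, then $\sup_{t\le T}Z_t$ does not exceed the increasing limit of the
maxima in \eqref{eq.bp}. Therefore, by (F2),
\[
\|X\|_{\underline H^p}\le\|S\|_{(p)}+p\|Z\|_{(p)}
\le q\|h\|_{(p)}+pq\big(2v+7\|h\|_{(p)}\big).
\]
In both cases \eqref{eq.goal} follows.

{\bf Step 3.} We deduce \eqref{eq.main2}, assuming $d_p<\infty$. Replacing $(L,U)$
by $(-U,-L)$ changes $\xi$ to $-\xi$ and preserves both sides of \eqref{eq.main2}.
We may thus assume that $d_p=\|\xi-L_T\|_{L^p}$. Given a partition
$\pi=\{\tau_i\}$, let $I_i:=\one_{\{\tau_i<T=\tau_{i+1}\}}$, so that
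$\sum_iI_i=1$. Then
\[
\hat L_{\tau_{i+1}}-\hat U_{\tau_i}
=\one_{\{\tau_i<T\}}(L_{\tau_{i+1}}-U_{\tau_i})+(\xi-L_T)I_i .
\]
Since $\{\tau_i<T\}\in\mathcal F_{\tau_i}$, it follows that
\[
V^\pi(\hat L,\hat U)\le V^\pi(L,U)+\sum_i\EE{\tau_i}\big[(\xi-L_T)I_i\big].
\]
By (F4), $v\le[Var_p(L,U)]^{1/p}+p\,d_p$, and we insert this in \eqref{eq.goal}.
\end{proof}

The converse is the argument of \cite[Proposition 4.2]{KR}, with one more jump at
time $T$.

\begin{theorem}\label{th.lower}
If $p\ge1$, $X\in\underline H^p$ and $L\le X\le U$, then
\[
\|L^+\|_{(p)}+\|U^-\|_{(p)}+[Var_p(\hat L,\hat U)]^{1/p}
\le(p+2)\|X\|_{\underline H^p}.
\]
\end{theorem}

\begin{proof}
Each of the first two terms is at most $\|X\|_{(p)}$. The process
$\hat X:=X+(\xi-X_T)\one_{\{T\}}$ lies between $\hat L$ and $\hat U$, and
$|\xi-X_T|\le|X_T|$ because $\xi$ lies between $0$ and $X_T$. Write $X=X_0+A+M$.
For any partition, with $I_i$ as above,
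\[
\begin{split}
V^\pi(\hat L,\hat U)+V^\pi(-\hat U,-\hat L)
&\le\sum_i\big|\EE{\tau_i}(\hat X_{\tau_{i+1}}-\hat X_{\tau_i})\big|\\
&\le\sum_i\EE{\tau_i}\big(|A|_{\tau_{i+1}}-|A|_{\tau_i}+|X_T|I_i\big).
\end{split}
\]
By (F4), the $L^p$-norm of the last sum is at most
$p\,\||A|_T+|X_T|\|_{L^p}\le p\|X\|_{\underline H^p}$.
\end{proof}

It remains to show that the correction cannot be omitted.

\begin{proposition}\label{prop.counter}
Let $\mathbb F$ be the augmented filtration of a Brownian motion $W$, let $s:=T/2$,
and let $\eta\ge0$ be a finite $\mathcal F_s$-measurable random variable. Put
\[
N_t:=\eta\,(W_t-W_{t\wedge s}),\qquad L:=N\wedge1,\qquad U:=N\vee(-1).
\]
Then $L\le U$ are continuous and adapted, $L^+\le1$, $U^-\le1$, and for every
$p\ge1$,
\[
Var_p(L,U)=0,\qquad m_p(L,U)\ge\kappa\|\eta\|_{L^p},
\quad\text{where }\kappa:=\E|W_T-W_s|>0.
\]
\end{proposition}

\begin{proof}
Let $G\in\mathcal F_s$ be an event on which $\eta$ is bounded. As $N=0$ on
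$[0,s]$, the process $\one_GN$ is a martingale. So
$\one_GL=(\one_GN)\wedge1$ is a supermartingale, and for stopping times
$\sigma\le\tau$,
\[
\EE{\sigma}\big[\one_G(L_\tau-U_\sigma)\big]\le\one_G(L_\sigma-U_\sigma)\le0.
\]
Take $G=\{\eta\le k\}$ and let $k\to\infty$. Since $L_\tau-U_\sigma\le2$, monotone
convergence of the positive and negative parts gives
$\EE{\sigma}(L_\tau-U_\sigma)\le0$. Thus $V^\pi(L,U)=0$ for every $\pi$. Replacing
$W$ by $-W$ gives $V^\pi(-U,-L)=0$. Hence $Var_p(L,U)=0$.

Now let $X=X_0+A+M\in\underline H^p$ lie between $L$ and $U$. Then $X=N$ where
$|N|\le1$, and $X$ has the sign of $N$ everywhere. Put $\Delta:=|N|-|X|$,
$\sigma_0:=s$, and
\[
\tau_i:=\inf\{t\ge\sigma_i:|N_t|=1\}\wedge T,\qquad
\sigma_{i+1}:=\inf\{t\ge\tau_i:N_t=0\}\wedge T.
\]
We have $\Delta_s=0$. Also $\Delta_{\tau_i}=\Delta_{\sigma_i}$, because both vanish
if $\sigma_i<T$. Let $e_i:=N_{\tau_i}\one_{\{\tau_i<T\}}\in\{-1,0,1\}$. If
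$\tau_i<T$, then $e_iN\ge0$ on $[\tau_i,\sigma_{i+1}]$, so $\Delta=e_i(N-X)$
there. Consequently,
\[
\Delta_{\sigma_{i+1}}-\Delta_{\sigma_i}
=e_i\big[(N-X)_{\sigma_{i+1}}-(N-X)_{\tau_i}\big].
\]
The variable $\one_Ge_i$ is $\mathcal F_{\tau_i}$-measurable, and $\one_GN$ and $M$
are martingales. Therefore
\[
\E\big[\one_G(\Delta_{\sigma_{i+1}}-\Delta_{\sigma_i})\big]
\le\E\big[\one_G(|A|_{\sigma_{i+1}}-|A|_{\tau_i})\big].
\]
Summing over $i<k$ gives $\E[\one_G\Delta_{\sigma_k}]\le\E[\one_G|A|_T]$. By
continuity of $N$, almost surely $\sigma_k=T$ for all large $k$. Since
$\one_G\Delta$ is of class (D), we may let $k\to\infty$ and get
\[
\kappa\,\E[\one_G\eta]=\E[\one_G|N_T|]\le\E\big[\one_G(|X_T|+|A|_T)\big].
\]
This holds for every $G$ as above, so $\kappa\eta\le\EE{s}(|X_T|+|A|_T)$. By
Jensen's inequality, $\kappa\|\eta\|_{L^p}\le\|X\|_{\underline H^p}$.
\end{proof}

For constant $\eta$ the barriers belong to every $\mathcal S^p$, and letting
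$\eta\to\infty$ shows that no constant $c_p$ makes \eqref{eq.KR} true. For
$\eta\notin L^p$ no process in $\underline H^p$ lies between the barriers,
although $Var_p(L,U)=0$. So the qualitative criterion in the introduction of
\cite{KR} also needs an additional hypothesis. In this example
$d_p\le\|\eta\|_{L^p}\|W_T-W_s\|_{L^p}$, so the linear dependence on $d_p$ in
\eqref{eq.main2} cannot be improved.

The step that fails in \cite{KR} is the passage from (4.10) to (4.11). Treating
the last interval separately leaves terms of the form
$\EE{\tau_i}[(L_{\tau_{i+1}}-U_{\tau_i})\one_{\{\tau_{i+1}<T\}}]$. These are not
controlled by $Var_p(L,U)$, because the indicator discards the negative
contribution of $L_T$. In our proof the equality $L_T=U_T$ makes \eqref{eq.touch}
valid at time $T$ as well, and no such terms arise.

\end{document}
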